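\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theo]{Example}
\newtheorem{rem}[theo]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pol}{\mathbf{Pol}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Pre}{\mathrm{Pre}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}

\title{When polygraphs form presheaf categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
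  Forest and Mimram, and independently Araújo, proved that polygraphs for
  precategories form a presheaf category. We determine all the globular operads
  with this property. Polygraphs form a presheaf category if and only if they
  form a cartesian closed category, if and only if free functors are Conduché,
  if and only if no Eckmann--Hilton commutation occurs over the terminal
  polygraph. Batanin's sufficient condition on slices, which is not necessary in
  general, is thereby replaced by an exact one. This rests on a rigidity
  criterion valid for every finitary strongly cartesian monad on presheaves over
  a direct category, a generality proposed by Henry. We deduce that
  precategories are optimal: imposing any further operadic equation destroys the
  presheaf property. Finally, we answer negatively the two homotopical questions
  of Forest and Mimram. The expected weak equivalences of precategories do not
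  belong to a model structure, and the category of plexes is not a weak test
  category, since its nerve retracts up to homotopy onto the $3$-sphere.
\end{abstract}

\tableofcontents

\section*{Introduction}

\paragraph{Polygraphs and presheaves.}
Polygraphs, or computads~\cite{street,burroni}, present higher categories by
attaching generators one dimension after the other, and Batanin defined them for
finitary monads on globular sets~\cite{batanin98}. One would like them to form a
presheaf category, so that each generator has a well-defined shape. For strict
categories, this fails from dimension~$3$ on, because of the Eckmann--Hilton
argument~\cite{mz,cheng}. It holds for \emph{precategories}, in which the
interchange laws are dropped, as shown by Forest and Mimram~\cite{fm} and by
Araújo~\cite{araujo-computads}. The former authors obtain it together with two
other properties: every cell of a free precategory has a universal shape, called
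a \emph{polyplex}, and free functors are \emph{Conduché}, meaning that they lift
decompositions uniquely. Their proofs start from normal forms which are specific
to precategories.

\paragraph{Known criteria.}
Carboni and Johnstone~\cite{cj} reduced the presheaf property to the familial
representability of the functors of cells. The difficulty is to decide when the
latter holds. Batanin~\cite{batanin02} associated to a globular operad a sequence
of symmetric operads, its \emph{slices}, and showed that it suffices that they
be strongly regular. This condition already covers precategories. He gave a
converse only under the hypothesis that the slices are normalised. The presheaf
property is also known for weak $\omega$-categories~\cite{batanin02,dfmrv}, for
monads which are free on a signature over a direct category~\cite{markakis}, and
for globular operads with a suitable theory of normal
forms~\cite{araujo-computads}. Henry~\cite{henry} showed that, for classes of
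\emph{strict} polygraphs, automorphisms of polyplexes are the only obstruction to
familial representability, and applied this to positive polygraphs. He proposed,
as future work, to extend this result to finitary parametric right adjoint
cartesian monads on presheaves over a direct category.

\paragraph{An exact criterion.}
We first carry out this extension. Call a polygraph $B$ \emph{rigid} when an
automorphism of a polygraph over $B$ which fixes a cell always fixes the
generators this cell is made of. We show that rigidity, the existence of
polyplexes and the Conduché property are equivalent, and imply that polygraphs
over $B$ form a presheaf category (Theorem~\ref{thm:rigid}). No normal form is
needed, nor any compatibility of the monad with truncations. The hypothesis on
the monad is itself forced by the conclusions
(Proposition~\ref{prop:necessary}).

Our main result, Theorem~\ref{thm:main}, is a necessary and sufficient condition
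for the polygraphs of an arbitrary globular operad to form a presheaf category,
in every dimension. Batanin's slices test for commutations of cells over the
\emph{terminal algebra}. The exact condition is obtained by performing the same
test over the \emph{free algebra on the terminal polygraph}, and the two tests do
differ (Example~\ref{ex:nonunital}). When the condition fails, the category of
polygraphs is not even cartesian closed.

Several ingredients are borrowed. Kelly's construction of free
algebras~\cite{kelly} was used for this problem by Batanin, the role of
automorphisms was identified by Henry, supports come from~\cite{makkai,fm}, and
our argument against cartesian closure generalizes those of~\cite{mz,cheng}.

\paragraph{Consequences for precategories.}
Forest and Mimram suggest studying theories in which only some interchange laws
hold. We show that no operadic theory of this kind retains the presheaf property
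(Theorem~\ref{thm:optimal}). They also ask whether precategories have a folk
model structure with the expected weak equivalences, and whether the base of
their presheaf category is a weak test category~\cite[Section~8]{fm}. Both
answers are negative (Theorems~\ref{thm:folk} and~\ref{thm:sphere}).

\paragraph{Plan of the paper.}
We set up polygraphs and their free algebras (Section~\ref{sec:pol}) and define
supports (Section~\ref{sec:support}). We then characterize the existence of
polyplexes (Section~\ref{sec:polyplex}) and prove the criterion for globular
operads (Section~\ref{sec:presheaf}). The last two sections deal with the
optimality of precategories (Section~\ref{sec:optimal}) and with their
homotopical properties (Section~\ref{sec:homotopy}).

\section{Monads and their polygraphs}
\label{sec:pol}

We work with polygraphs over a direct category, as suggested by Shulman
(see~\cite{henry}, and also~\cite{markakis}). The reader may keep in mind the
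category of globes.

\paragraph{Strongly cartesian monads.}
Fix a small category $\D$ with a function $\dim$ from its objects, called
\emph{sorts}, to $\N$, such that non-identity morphisms strictly raise the
dimension. We write $\widehat\D$ for the category of presheaves, $\pt$ for its
terminal object, and $\partial d\subset\D(-,d)$ for the subpresheaf of
non-identity morphisms. A natural transformation is \emph{cartesian} when its
naturality squares are pullbacks.

A monad $(T,\eta,\mu)$ on $\widehat\D$ is \emph{strongly cartesian} when $\eta$
and $\mu$ are cartesian and there are presheaves $|\theta|$ such that, naturally
in $X$,
\[
  TX(d)\cong\coprod_{\theta\in T(\pt)(d)}\Hom(|\theta|,X).
\]
We call $\theta$ an \emph{operation} and $|\theta|$ its \emph{arity}. Such a
monad preserves pullbacks, hence monomorphisms. \emph{Unless otherwise stated,
  $T$ is finitary and strongly cartesian.}

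The elements of an algebra $C$ are its \emph{cells}. Given
$x\colon|\theta|\to C$, we write $\theta(x)$ for the image of $(\theta,x)$ under
the action $TC\to C$. A morphism of algebras $f\colon C\to C'$ is
\emph{Conduché} when the square formed by $f$, $Tf$ and the two actions is a
pullback. This means that, if $f(u)=\theta(x')$, there is a unique $x$ with
$fx=x'$ and $u=\theta(x)$.

\paragraph{Polygraphs.}
A \emph{polygraph} $P$ consists of a set $P_d$ of \emph{generators} for each sort
$d$ and, for $g\in P_d$ with $\dim d=n$, of a \emph{boundary}
$\partial g\colon\partial d\to P_{<n}^*$. The algebras involved are defined
inductively: $P_{<0}^*=T\emptyset$, and $P_{<n+1}^*=P_{\le n}^*$ is obtained from
$P_{<n}^*$ by freely attaching a cell along the boundary of each generator of
dimension $n$. The \emph{free algebra} $P^*$ is the colimit of this sequence,
which is computed in $\widehat\D$ since $T$ is finitary. A morphism
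$f\colon P\to Q$ is a family of functions $P_d\to Q_d$ compatible with
boundaries, and it induces a \emph{free functor} $f^*\colon P^*\to Q^*$. We
write $\Pol$ for the resulting category, $P_{<n}$ and $P_{\le n}$ for the skeleta
of $P$, and $\Pol_n$ for the full subcategory of polygraphs with no generator
above dimension $n$. We put $\Pol_\omega=\Pol_{\omega+1}=\Pol$.

Each $\Pol_n$ is a comma category over $\Pol_{n-1}$, which gives the following
facts. Colimits exist and are computed on generators. A morphism which is
bijective on generators is invertible. The terminal polygraph $\one$ has one
generator for each possible boundary, and $\Pol_n=\Pol/\one_{\le n}$. Products
are computed inductively: $(P\times Q)_{<n}=P_{<n}\times Q_{<n}$, and a generator
of $P\times Q$ of sort $d$ is a triple $(b,g,h)$, where $g\in P_d$, $h\in Q_d$,
and $b\colon\partial d\to(P\times Q)_{<n}^*$ projects to $\partial g$ and
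$\partial h$.

\paragraph{Construction of free algebras.}
We will use Kelly's description~\cite{kelly} of the passage from $P_{<n}^*$ to
$P_{\le n}^*$. It is a sequence of presheaves $Y_i=Y_i^n(P)$ with maps
$\pi_i\colon TY_i\to Y_{i+1}$, and we put $\iota_i=\pi_i\eta$. Let
$Y_0=P_{<n}^*$. Let $Y_1$ be $Y_0$ with one new element for each generator of
dimension $n$, whose faces are given by its boundary. Let $\pi_0$ be the action
of $Y_0$ followed by the inclusion. Then define $\pi_{i+1}$ as the coequalizer
\begin{equation}
  \label{eq:tower}
  TTY_i\rightrightarrows TY_{i+1}\xrightarrow{\ \pi_{i+1}\ }Y_{i+2}
  \qquad\text{of $T\pi_i$ and $T\iota_i\circ\mu$.}
\end{equation}
All of this is natural in $P$.

\begin{lem}
  \label{lem:tower}
  The algebra $P_{\le n}^*$ is the colimit of the $Y_i$ along the $\iota_i$, with
  action induced by the~$\pi_i$.
\end{lem}
\begin{proof}
  Precomposing~\eqref{eq:tower} with $\eta_{TY_i}$ gives
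  $\pi_{i+1}\circ T\iota_i=\iota_{i+1}\pi_i$. As $T$ is finitary, the $\pi_i$
  thus induce a map $TY_\infty\to Y_\infty$ on the colimit. It is an action,
  because $\pi_i\eta=\iota_i$ and $\pi_{i+1}\circ T\pi_i=\iota_{i+1}\pi_i\mu$,
  and $Y_0\to Y_\infty$ is a morphism of algebras.

  Let $(C,a)$ be an algebra and $h_1\colon Y_1\to C$ a map whose restriction to
  $Y_0$ is a morphism of algebras. This is the case $i=0$ of the equation
  $h_{i+1}\pi_i=a\circ T(h_{i+1}\iota_i)$. If this equation holds for $i$, then
  $a\circ Th_{i+1}$ coequalizes~\eqref{eq:tower}, and so equals
  $h_{i+2}\pi_{i+1}$ for a unique $h_{i+2}$. We have
  $h_{i+2}\iota_{i+1}=h_{i+1}$, so that the equation holds for $i+1$. Hence $h_1$
  extends uniquely to a morphism of algebras $Y_\infty\to C$, which is the
  required universal property.
\end{proof}

Since $\pi_i$ is surjective for $i\ge1$, we can reason by \emph{induction on
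  cells}: a property holds for all the cells of $P^*$ provided that it holds for
a generator whenever it holds for the cells of its boundary, and for $\theta(x)$
whenever it holds for the values of $x$.

\section{The support function}
\label{sec:support}

Free functors need not be Conduché, but those induced by inclusions always are.
This is enough to define the set of generators on which a cell depends.

\begin{lem}
  \label{lem:sub}
  Let $m\colon Q\to P$ be injective on generators. Then $m^*$ is injective and
  Conduché. Moreover, if $Z$ is one of the functors $Y_i^n$ or $TY_i^n$, an
  element of $Z(P)$ comes from $Z(Q)$ if and only if its image in $P^*$ comes
  from $Q^*$.
\end{lem}
\begin{proof}
  Say that a transformation between functors $\Pol\to\widehat\D$ is
  \emph{$m$-cartesian} when its naturality square at $m$ is a pullback. Such
  transformations include those given by $\eta$ and $\mu$. They are stable under
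  composition, under $T$ and, since filtered colimits commute with pullbacks,
  under colimits of sequences.

  We show by induction on $n$ that $m_{<n}^*$ is injective and that the action of
  $(-)_{<n}^*$ is $m$-cartesian. For $n=0$ the functor is constant. Assume the
  claim for $n$. Then $Y_1(m)$ is injective and $\pi_0$ is $m$-cartesian. Suppose
  that $Y_{i+1}(m)$ is injective and $\pi_i$ is $m$-cartesian. Then $TY_{i+1}(m)$
  is injective and both parallel maps of~\eqref{eq:tower} are $m$-cartesian. In
  each sort, regard these maps as a graph, whose set of connected components is
  $Y_{i+2}$. The graph for $Q$ is a subgraph of the one for $P$, and contains
  every edge incident to one of its vertices. It is therefore a union of
  components. Hence $Y_{i+2}(m)$ is injective and $\pi_{i+1}$ is $m$-cartesian.

  Passing to the colimit in $i$ gives the claim for $n+1$, and passing to the
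  colimit in $n$ gives the first assertion. Since all the $\pi_i$ and $\iota_i$
  are $m$-cartesian, so is $Z\to(-)^*$.
\end{proof}

We call such a $Q$ a \emph{subpolygraph}, identify it with its set of generators,
and regard $Q^*$ as a subalgebra of $P^*$. A set $Q$ of generators is a
subpolygraph precisely when, inductively, its elements of dimension $n$ have
their boundaries in $Q_{<n}^*$. In particular, unions of subpolygraphs are
subpolygraphs. By the lemma applied to $Y_1^n$, a generator belongs to $Q^*$ only
if it belongs to $Q$.

\begin{prop}
  \label{prop:support}
  For every cell $u$ of $P^*$ there is a least subpolygraph $\supp(u)$ such that
  $u\in\supp(u)^*$. For a generator $g$ and an operation $\theta$, we have
  \[
    \supp(g)=\{g\}\cup\bigcup_{c\in\partial d}\supp(\partial g(c)),
    \qquad
    \supp(\theta(x))=\bigcup_{c\in|\theta|}\supp(x(c)).
  \]
  Moreover, $\supp(f^*u)=f(\supp(u))$ for every $f\colon P\to P'$.
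\end{prop}
\begin{proof}
  By induction on cells. If $g$ has dimension $n$, the supports of its boundary
  cells lie in $P_{<n}$, so that the first formula defines a subpolygraph. It is
  the least one, since $g\in Q^*$ implies $g\in Q$ and $Q^*$ is closed under
  faces. The second formula holds because, by Lemma~\ref{lem:sub},
  $\theta(x)\in Q^*$ if and only if $x$ takes its values in $Q^*$. Naturality
  follows from the two formulas.
\end{proof}

\section{Polyplexes}
\label{sec:polyplex}

We now fix a polygraph $B$ and determine when the cells of polygraphs over $B$
have universal shapes. The case $B=\one$ is the one of all polygraphs, and
subpolygraphs of $\one$ give the classes of polygraphs of~\cite{henry}.

Given $X\colon\Pol/B\to\Set$ and $b\in X(B)$, the \emph{fibre} $X_b$ is the
subfunctor of elements lying over $b$. The functor $X$ is \emph{familial} when
all its fibres are representable. A transformation is cartesian precisely when it
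induces isomorphisms between fibres. A functor with values in $\widehat\D$ is
familial when it is so in each sort. When $P\mapsto P^*$ is familial, the objects
representing its fibres are the \emph{polyplexes}.

We use two closure properties. First, if $X\colon\Pol/B\to\widehat\D$ is
familial, so is $\Hom(K,X(-))$ for every presheaf $K$: its fibres are limits of
representable functors, and $\Pol/B$ is cocomplete. Consequently $TX$ is
familial. Second, for a sequence of cartesian transformations between familial
functors, the maps to the colimit are cartesian, and the colimit is therefore
familial. Coequalizers are the only source of trouble.

\begin{lem}
  \label{lem:quotient}
  Let $R\rightrightarrows X$ be two cartesian transformations between functors
  $\Pol/B\to\Set$, with $X$ familial, and let $q\colon X\to Y$ be their
  coequalizer. Suppose that, whenever $x\in X(U)$ represents a fibre of $X$, the
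  identity is the only automorphism $\sigma$ of $U$ over $B$ such that
  $q(\sigma x)=q(x)$. Then $q$ is cartesian and $Y$ is familial.
\end{lem}
\begin{proof}
  The graph $R(P)\rightrightarrows X(P)$ is a covering of the graph
  $R(B)\rightrightarrows X(B)$, naturally in $P$. An unoriented path from $b$ to
  $b'$ in the latter thus induces an isomorphism $X_b\to X_{b'}$ commuting with
  $q$. Suppose that $b=b'$ and that $x\in X(U)$ represents $X_b$. By the Yoneda
  lemma, this isomorphism sends $x$ to $\sigma x$ for an automorphism $\sigma$ of
  $U$, and $q(\sigma x)=q(x)$. It is therefore the identity. As loops act
  trivially, each component of the covering above the component of $b$ meets
  $X_b(P)$ exactly once. In other words, $X_b\to Y_{q(b)}$ is an isomorphism.
\end{proof}

The next lemma is the gluing argument of Carboni and Johnstone~\cite{cj}.

\begin{lem}
  \label{lem:plex}
  Let $d$ be a sort of dimension $n$. If $P\mapsto\Hom(\partial d,P_{<n}^*)$ is
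  familial on $\Pol/B$, then so is $P\mapsto P_d$. If this holds for every $d$
  with $B_d\neq\emptyset$, then $\Pol/B$ is a presheaf category.
\end{lem}
\begin{proof}
  Let $\beta\in B_d$, and let $w\colon\partial d\to U_{<n}^*$ represent the fibre
  over $\partial\beta$. By universality, the identity of $U$ factors through
  $U_{<n}$, so that $U=U_{<n}$. Let $\langle\beta\rangle$ be obtained by adding to
  $U$ a generator with boundary $w$, lying over $\beta$. Morphisms
  $\langle\beta\rangle\to P$ over $B$ then correspond to the generators of $P$
  over $\beta$.

  Let $\A$ be the full subcategory of $\Pol/B$ on the objects
  $\langle\beta\rangle$, called \emph{plexes}. The nerve
  $N\colon\Pol/B\to\widehat\A$ preserves colimits and reflects isomorphisms,
  since both are detected on generators. It has a left adjoint. The unit is
  invertible on representables, hence everywhere, as both functors preserve
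  colimits. Since $N$ reflects isomorphisms, the counit is invertible too.
\end{proof}

We say that $B$ is \emph{rigid} when, for every polygraph $P$ over $B$, every
automorphism $\sigma$ of $P$ over $B$ and every cell $u$ with $\sigma^*u=u$, each
generator in $\supp(u)$ is fixed by $\sigma$.

\begin{theo}
  \label{thm:rigid}
  For a finitary strongly cartesian monad on $\widehat\D$ and a polygraph $B$,
  the following are equivalent:
  \begin{enumerate}[label=(\roman*)]
  \item $B$ is rigid,
  \item the functor $P\mapsto P^*$ is familial on $\Pol/B$,
  \item $f^*$ is Conduché for every morphism $f$ of $\Pol/B$.
  \end{enumerate}
  When they hold, $\Pol/B$ is a presheaf category and the transformations
  $P_d\to P^*(d)$ are cartesian on $\Pol/B$.
\end{theo}
\begin{proof}
  Assume (i). We show by induction on $n$ that $(-)_{<n}^*$ is familial on
  $\Pol/B$, with cartesian action. For $n=0$ the functor is constant. Assume the
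  claim for $n$. By Lemma~\ref{lem:plex}, $Y_1$ is familial. The inclusion
  $Y_0\to Y_1$ is cartesian, hence so is $\pi_0$.

  Suppose that $Y_{i+1}$ is familial and $\pi_i$ is cartesian. Then $TY_{i+1}$ is
  familial and both parallel maps of~\eqref{eq:tower} are cartesian. We check the
  hypothesis of Lemma~\ref{lem:quotient} in each sort. Let $x\in TY_{i+1}(U)$
  represent a fibre, and let $u$ be its image in $U^*$. By Lemma~\ref{lem:sub},
  $x$ comes from $TY_{i+1}(\supp(u))$. By universality, the identity of $U$
  factors through $\supp(u)$, so that $\supp(u)=U$. Now, if
  $\pi_{i+1}(\sigma x)=\pi_{i+1}(x)$, then $\sigma^*u=u$, and $\sigma$ is the
  identity by (i). Thus $Y_{i+2}$ is familial and $\pi_{i+1}$ is cartesian.

  Taking the colimit in $i$ gives the claim for $n+1$, and taking the colimit in
  $n$ gives (ii) and (iii). The maps $Y_1^n\to(-)^*$ are cartesian, hence so are
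  the $P_d\to P^*(d)$, and $\Pol/B$ is a presheaf category by
  Lemma~\ref{lem:plex}.

  Assume (ii), and let $\sigma^*u=u$. Write $u=f^*x$, where $x\in U^*$ represents
  the fibre of $u$. By uniqueness of $f$, we have $\sigma f=f$. Hence $\sigma$
  fixes $\supp(u)=f(\supp(x))$ pointwise, which is (i).

  Assume (iii), and let $\sigma^*u=u$. We prove (i) by induction on cells. If
  $u=\theta(x)$, then also $u=\theta(\sigma^*x)$, and $x$ and $\sigma^*x$ have the
  same image in $B^*$. Since $P^*\to B^*$ is Conduché, $\sigma^*x=x$, and the
  induction hypothesis applies to the values of $x$. If $u$ is a generator $g$,
  then $\sigma$ preserves $\supp(g)$ and so fixes $g$, its only generator of
  maximal dimension. The boundary cells of $g$ are fixed too, and the induction
  hypothesis applies to them.
\end{proof}

Polygraphs make sense for any finitary monad. The following shows that we have
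not missed any monad for which they behave as they do for precategories.

\begin{prop}
  \label{prop:necessary}
  For an arbitrary finitary monad $T$ on $\widehat\D$, the following are
  equivalent:
  \begin{enumerate}[label=(\roman*)]
  \item $P\mapsto P^*$ is familial on $\Pol$, free functors are Conduché, and the
    transformations $P_d\to P^*(d)$ are cartesian,
  \item $T$ is strongly cartesian and $\one$ is rigid.
  \end{enumerate}
\end{prop}
\begin{proof}
  By Theorem~\ref{thm:rigid}, we only have to show that (i) makes $T$ strongly
  cartesian. A presheaf $X$ defines a polygraph $JX$ whose generators are the
  elements of $X$, with boundaries given by their faces followed by $\eta$. We
  have $(JX)^*=TX$, with $\eta$ as insertion of generators and $\mu$ as action.
  Thus $\eta$ and $\mu$ are cartesian.

  Let $P$ be a polygraph over $J\pt$, and suppose that $P_{<n}\cong JK$. Since
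  $\eta$ is cartesian, the boundary $\partial d\to TK$ of a generator of
  dimension $n$ factors uniquely through $\eta_K$. By induction, $P$ is in the
  essential image of $J$, and the uniqueness of these factorizations shows that
  morphisms over $J\pt$ come from unique morphisms of presheaves. So
  $J\colon\widehat\D\to\Pol/J\pt$ is an equivalence. A familial functor on $\Pol$
  remains familial on every slice, whence the required formula for $TX(d)$.
\end{proof}

\begin{rem}
  In this generality, the presheaf property alone does not imply rigidity: when
  $\D$ is a point, $\Pol=\Set$ for every monad. One needs that cells can serve as
  boundaries of higher generators, as they can in the globular case.
\end{rem}

\section{Polygraphs as a presheaf category}
\label{sec:presheaf}

We turn to globular sets, with source and target maps $s$ and $t$, and prove the
main theorem.

\paragraph{Globular operads.}
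A \emph{globular operad} is a monad $T$ on globular sets with a cartesian
morphism of monads to the monad of strict $\omega$-categories; see~\cite{leinster}.
It is finitary and strongly cartesian, and the arity of a $k$-dimensional
operation is a pasting scheme of dimension at most $k$. Hence $T$ restricts to a
monad $T_k$ on $k$-globular sets, and we put $T_\omega=T$. The polygraphs for
$T_k$ are the objects of $\Pol_k$, and the $k$-truncation of $P^*$ is the free
$T_k$-algebra on $P_{\le k}$~\cite{batanin98}, as can also be read
off~\eqref{eq:tower}. A $k$-globular operad is covered by what follows, since it
can be extended by only putting unit operations in higher dimensions.

We recall the shape of arities. In the arity of a $k$-dimensional operation
$\theta$, with $k\geq 1$, the $k$-cells are arranged in disjoint chains
$c_1,\dots,c_r$ with $t(c_j)=s(c_{j+1})$. The \emph{source boundary} consists of
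the cells of dimension less than $k$ which are not the target of a $k$-cell, and
it contains each $s(c_1)$. The source of $\theta(x)$ is obtained by applying the
operation $s(\theta)$ to the restriction of $x$ to the source boundary.

\paragraph{Commutations.}
Let $k\ge1$, let $C$ be a $T_{k-1}$-algebra, and let $S$ be a set whose elements
are equipped with parallel sources and targets among the $(k-1)$-cells of $C$. We
write $C[S]$ for the $T_k$-algebra obtained by freely adding the elements of $S$
as $k$-cells. The free commutative monoid $\N[S]$ is a strict $k$-category with
one cell in each dimension below $k$, hence a $T_k$-algebra. The \emph{content}
of a $k$-cell $u$ of $C[S]$ is its image under the morphism $C[S]\to\N[S]$ which
is the identity on $S$. The content of $\theta(x)$ is the sum of the contents of
the $x(c)$, for $c$ a $k$-cell of $|\theta|$. An element of $S$ \emph{occurs} in
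$u$ when its coefficient in the content of $u$ is nonzero.

A \emph{commutation over $C$} consists of such a set $S$, a permutation $\sigma$
of $S$ preserving sources and targets, and a $k$-cell of $C[S]$ which is fixed by
$\sigma$ and in which occurs some element moved by $\sigma$. The typical example
is the Eckmann--Hilton equation $\alpha\ast\beta=\beta\ast\alpha$. A morphism
$C\to C'$ induces an equivariant morphism $C[S]\to C'[S]$ preserving contents, so
that it \emph{transports commutations over $C$ to commutations over $C'$}.

We write $\Omega_{k-1}$ for the $(k-1)$-truncation of $\one^*$. The algebra
$\Omega_{k-1}[S]$ is the free $T_k$-algebra on the polygraph obtained by adding
$S$ to $\one_{<k}$.

\begin{theo}
  \label{thm:main}
  For a globular operad $T$ and $n\in\N\cup\{\omega\}$, the following are
  equivalent:
  \begin{enumerate}[label=(\alph*)]
  \item $\Pol_{n+1}$ is a presheaf category,
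  \item $\Pol_{n+1}$ is cartesian closed,
  \item there is no commutation over $\Omega_{k-1}$, for any integer $k$ with
    $1\le k\le n$,
  \item the terminal polygraph for $T_n$ is rigid,
  \item the cells of free $T_n$-algebras have polyplexes,
  \item all free functors between free $T_n$-algebras are Conduché.
  \end{enumerate}
\end{theo}
\begin{proof}
  Conditions (d), (e) and (f) are equivalent by Theorem~\ref{thm:rigid}. Under
  (e), the functors $P\mapsto\Hom(\partial d,P_{<\dim d}^*)$ with
  $\dim d\le n+1$ are familial on $\Pol_{n+1}$, because they factor through the
  truncation $\Pol_{n+1}\to\Pol_n$, which is a right adjoint. So (a) holds by
  Lemma~\ref{lem:plex}. Clearly, (a) implies (b).

  \medskip\noindent\emph{(b) implies (c).}
  Let $(S,\sigma,u)$ be a commutation over $\Omega_{k-1}$, and let $P$ be
  $\one_{<k}$ with $S$ added. Then $\sigma$ is an automorphism of $P$ which is the
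  identity below dimension $k$. Let $V$ be $P$ with one further generator
  $e\colon u\to u$. Since $\sigma^*u=u$, we can extend $\sigma$ to $V$ by fixing
  $e$. Let $q\colon V\to V/\sigma$ be the coequalizer of $\id$ and $\sigma$. We
  show that $V\times-$ does not preserve it.

  Consider the two $k$-cells $u_0=(\id,\id)^*u$ and $u_1=(\id,\sigma)^*u$ of
  $(P\times P)^*$. They are parallel, since the two morphisms agree below
  dimension $k$. They are distinct, since $\sigma$ moves an element occurring in
  $u$, so that their contents differ. Each of them is sent to $u$ by both
  projections. Therefore $V\times V$ has generators
  \[
    e_0\colon u_0\to u_0
    \qquad\text{and}\qquad
    e_1\colon u_0\to u_1,
  \]
  both sent to $e$ by both projections. The source and target of $e_0$ coincide
  and those of $e_1$ do not, so that $e_0$ and $e_1$ lie in different orbits of
  $\id\times\sigma$. They thus remain distinct in the coequalizer of $\id$ and
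  $\id\times\sigma$. On the other hand, $q\sigma=q$, so that their images in
  $V\times(V/\sigma)$ have the same boundary and the same projections, and are
  equal. Hence $V\times-$ has no right adjoint.

  \medskip\noindent\emph{(c) implies (d).}
  Let $\sigma$ be an automorphism of $P$ fixing a $k$-cell $u$, with $k\le n$. We
  show by induction on $k$ that $\sigma$ fixes $\supp(u)$ pointwise. The monad
  $T_0$ is $M\times-$ for a monoid $M$, so that a $0$-cell is a pair $(m,g)$ with
  support $\{g\}$, and the case $k=0$ is clear.

  Let $k\ge1$. The morphism $P_{<k}\to\one_{<k}$ induces a morphism from the
  $k$-truncation of $P^*$ to $\Omega_{k-1}[P_k]$, which preserves contents and is
  equivariant for the permutation of $P_k$ given by $\sigma$. By (c), every
  generator $g$ occurring in $u$ is fixed. The $(k-1)$-cells $s(u)$, $s(g)$ and
  $t(g)$ are then fixed as well. By induction, $\sigma$ fixes pointwise the
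  subpolygraph
  \[
    Q=\supp(s(u))\cup\bigcup_{g\text{ occurring in }u}\supp(g).
  \]
  It remains to see that $u\in Q^*$. We prove, by induction on cells, that a
  $k$-cell $v$ belongs to $Q^*$ as soon as $s(v)\in Q^*$ and the generators
  occurring in $v$ belong to $Q$. This is clear for a generator. Let
  $v=\theta(x)$. Since $s(v)\in Q^*$, Lemma~\ref{lem:sub} shows that $x$ sends the
  source boundary of $|\theta|$ to $Q^*$. Take a chain $c_1,\dots,c_r$ of
  $k$-cells of $|\theta|$. The generators occurring in $x(c_j)$ occur in $v$, and
  $s(x(c_1))\in Q^*$. By the induction hypothesis, $x(c_1)\in Q^*$. Hence
  $s(x(c_2))=t(x(c_1))\in Q^*$, so that $x(c_2)\in Q^*$, and so on. Every cell
  outside the source boundary is some $c_j$ or $t(c_j)$. Thus $x$ takes its values
  in $Q^*$, and $v\in Q^*$.
\end{proof}

\paragraph{Comparison with slices.}
The \emph{$k$-th slice} of $T$ is the monad on $\Set$ sending $S$ to the set of
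$k$-cells of $\pt[S]$, where $\pt$ is the terminal $T_{k-1}$-algebra. It is the
monad $S\mapsto\coprod_mO_k(m)\times_{\Sigma_m}S^m$ of a symmetric operad
$O_k$~\cite[Section~3]{batanin02}. The symmetric groups act freely on a strongly
regular operad, so that the following contains Batanin's criterion.

\begin{coro}
  \label{cor:slices}
  If the symmetric groups act freely on $O_k$ for $1\le k\le n$, then
  $\Pol_{n+1}$ is a presheaf category.
\end{coro}
\begin{proof}
  If a permutation $\sigma$ of $S$ fixes the class of $(o;g_1,\dots,g_m)$, then it
  fixes each $g_j$, by freeness. The elements occurring in this class are among
  the $g_j$. So there is no commutation over $\pt$, and hence none over
  $\Omega_{k-1}$, which maps to $\pt$.
\end{proof}

The converse is false, so that $\Omega_{k-1}$ cannot be replaced by the terminal
algebra in Theorem~\ref{thm:main}.

\begin{example}
  \label{ex:nonunital}
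  Let $T$ be the operad of non-unital strict $\omega$-categories: its
  $k$-dimensional operations are the pasting schemes of dimension exactly $k$.
  The terminal $T_1$-algebra has a single $1$-cell $f=f\ast_0f$. In
  $\pt[\alpha,\beta]$, put $a=f\ast_0\alpha\ast_0f$ and $b=f\ast_0\beta\ast_0f$.
  These cells are invariant under whiskering, so that the interchange law gives
  \[
    a\ast_1b=(a\ast_0f)\ast_1(f\ast_0b)=(f\ast_0b)\ast_1(a\ast_0f)=b\ast_1a.
  \]
  Thus the symmetric groups do not act freely on the second slice.

  Nevertheless, $\Pol$ is a presheaf category. A $T$-polygraph $P$ induces,
  dimension by dimension, a strict polygraph $\bar P$ with the same generators
  and a natural morphism $P^*\to\bar P^*$ preserving contents. By induction on
  cells, every cell of $P^*$ of positive dimension has nonzero content. Hence
  $\bar P$ is \emph{positive}: no generator has an identity as source or target.
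  Positive polygraphs are the polygraphs over some subpolygraph $B$ of the
  terminal strict polygraph, and Henry~\cite{henry} proved that the functor of
  cells is familial on them. By Theorem~\ref{thm:rigid}, $B$ is rigid. A
  commutation over $\Omega_{k-1}$ would give an automorphism of some $\bar P$
  contradicting this.
\end{example}

\section{Optimality of precategories}
\label{sec:optimal}

We now show that no equation can be added to the theory of precategories without
losing the presheaf property.

A precategory is a globular set with identities and with composites $u\ast_iv$,
written in diagrammatic order and defined only for $i=\min(\dim u,\dim v)-1$.
They are associative and unital, and whiskering distributes over composition,
but no interchange law is required; see~\cite[Section~1]{fm}. Precategories are
the algebras of a globular operad $\Pre$~\cite{araujo-simple,araujo-computads}.
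A $k$-precategory whose $(k-1)$-truncation is terminal is just a monoid. So every
slice $O_k$ with $k\geq1$ is the operad of monoids, and
Corollary~\ref{cor:slices} gives back the main theorem of~\cite{fm}.

We will use the normal form theorem of~\cite[Section~2]{fm}: for $k\geq1$, a
$k$-cell of a free precategory with a given source is uniquely a composite
$E_1[g_1]\ast_{k-1}\dots\ast_{k-1}E_m[g_m]$, with $m\ge0$, where the $g_j$ are
generators of dimension $k$ and the $E_j$ are $(k-1)$-contexts. Here the only
$0$-context is $[-]$, and an $(i+1)$-context is an expression
$l\ast_iE'\ast_ir$, where $l$ and $r$ are $(i+1)$-cells and $E'$ is an
$i$-context.

\begin{theo}
  \label{thm:optimal}
  Let $T$ be a globular operad and $\varphi\colon\Pre_n\to T_n$ a morphism of
  $n$-globular operads. If the category $\Pol_{n+1}$ of polygraphs for $T$ is
  cartesian closed, then $\varphi$ is injective on operations. In particular, the
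  polygraphs for a proper quotient of $\Pre$ never form a presheaf category.
\end{theo}
\begin{proof}
  Suppose that $\varphi$ identifies two operations $\theta\neq\theta'$, whose
  dimension $k$ is taken minimal. They have the same arity $X$ and, by
  minimality, the same source. Operations of $\Pre$ of dimension at most $1$ are
  determined by their arity, so $k\ge2$. We regard $\theta$ and $\theta'$ as
  distinct $k$-cells $u$ and $u'$, with the same source, of the free precategory
  on $X$. The content of each is the sum of the $k$-cells of $X$. Their normal
  forms thus give two enumerations $g_1,\dots,g_m$ and $g'_1,\dots,g'_m$ of these
  cells.

  We claim that the enumerations differ. It suffices to see that $u$ is
  determined by its source $w_0$ and its enumeration. Let $w_j$ be the target of
  $E_j[g_j]$. Partition the $(k-1)$-cells of $X$ into the classes generated by the
  relations $s(g)\sim t(g)$, for $g$ a $k$-cell. The content of $w_0$ consists of
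  exactly one element of each class. The content of $w_j$ is obtained from the one
  of $w_{j-1}$ by replacing $s(g_j)$ with $t(g_j)$, so that the same is true of
  every $w_j$. Writing $E_j=l\ast_{k-2}E'\ast_{k-2}r$, we have
  \[
    w_{j-1}=l\ast_{k-2}E'[s(g_j)]\ast_{k-2}r,
  \]
  and the generator $s(g_j)$ appears exactly once in the normal form of $w_{j-1}$.
  By uniqueness of normal forms, $w_{j-1}$ and $g_j$ determine $l$, $E'$ and $r$,
  hence $E_j$ and $w_j$. The claim follows by induction on $j$.

  Let $C$ be the free $T_{k-1}$-algebra on one $0$-generator $x$, which is a
  precategory through $\varphi$. Let $S$ be the set of $k$-cells of $X$, each
  given the iterated identity of $x$ as source and target. Map $X$ to $C[S]$ by
  the identity on $S$, sending lower cells to the iterated identities of $x$.
  Whiskering by identities is trivial, so that $\varphi(\theta)=\varphi(\theta')$
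  yields
  \[
    g_1\ast_{k-1}\dots\ast_{k-1}g_m=g'_1\ast_{k-1}\dots\ast_{k-1}g'_m
  \]
  in $C[S]$. This cell and the nontrivial permutation $g_j\mapsto g'_j$ form a
  commutation over $C$. Since $C$ maps to $\Omega_{k-1}$, this contradicts
  Theorem~\ref{thm:main}.
\end{proof}

\section{Homotopical properties of precategories}
\label{sec:homotopy}

In this section, we settle the two questions of~\cite[Section~8]{fm}. All
polygraphs are now polygraphs for $\Pre$. By regrouping the axioms, an
$\omega$-precategory is the same as a category together with a lift of its
functor $\Hom$ to $\omega$-precategories, along the functor which takes
$0$-cells. The functoriality of the lift is whiskering by $1$-cells. This
description is given, in finite dimensions, in~\cite{araujo-simple}.

\paragraph{No folk model structure.}
The proposed weak equivalences are modelled on those of strict
$\omega$-categories~\cite{lmw}. Coinductively, $a\sim b$ means that there is an
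equivalence $a\to b$, and a cell $u\colon a\to b$ is an \emph{equivalence} when
there is $v\colon b\to a$ with $u\ast v\sim\id_a$ and $v\ast u\sim\id_b$. In
particular, strictly invertible cells are equivalences. A prefunctor
$F\colon C\to C'$ is a \emph{weak equivalence} when every $0$-cell of $C'$ is
equivalent to one in the image of $F$ and, for parallel cells $a,b$ of $C$, every
cell $Fa\to Fb$ is equivalent to the image of a cell $a\to b$.

\begin{theo}
  \label{thm:folk}
  Let $\mathcal W$ be a class of prefunctors which contains the weak equivalences
  and has the two-out-of-three property. Then $\mathcal W$ contains $K\to\pt$ for
  every $\omega$-precategory $K$ with exactly one $0$-cell and one $1$-cell. In
  particular, the weak equivalences are not those of a model structure.
\end{theo}
\begin{proof}
  Consider the category with objects $x,y$, generated by $u\colon x\to y$ and
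  $v\colon y\to x$ subject to $u\ast_0v=\id_x$, and put $e=v\ast_0u$. Between any
  two objects, exactly one morphism factors through $x$, and the only other
  morphism is $\id_y$. We extend this category to an $\omega$-precategory $D$.
  Let $K'$ be the unique hom-precategory of $K$, and let $I$ be the contractible
  groupoid on $\{\id_y,e\}$, with only identities in higher dimensions. Put
  $\Hom(y,y)=K'\times I$, and let the three other homs be terminal. Whiskering on
  both sides by $\id_y$ is the identity. Whiskering by any other pair of $1$-cells
  is the constant prefunctor at the morphism which factors through $x$. This is
  functorial, since the morphisms factoring through $x$ form an ideal.

  We have $e\sim\id_y$, hence $x\sim y$. As $\Hom(x,x)$ is terminal, the
  prefunctor $\pt\to D$ selecting $x$ is a weak equivalence. The inclusion
  $K\to D$ at $y$, given by $K'\cong K'\times\{\id_y\}$, is one as well: it reaches
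  $x$ and $e$ up to equivalence, and it is bijective on the cells between parallel
  cells of positive dimension. By two-out-of-three, $D\to\pt$ is in $\mathcal W$,
  and then so is $K\to\pt$.

  Finally, let $K$ have the group $\Z$ as $2$-cells and only identities above.
  There is no $3$-cell from $0$ to $1$, so that $K\to\pt$ is not a weak
  equivalence.
\end{proof}

\paragraph{Plexes do not form a weak test category.}
Let $\A$ be the category of plexes, so that $\Pol\simeq\widehat\A$. A weak test
category has a weakly contractible nerve~\cite{maltsiniotis}. The obstruction we
find for $\A$ is that, in the absence of interchange, the number of wires to the
left of a generator is an invariant.

The terminal polygraph has one $0$-generator $x$ and one $1$-generator $f$. Let
$\alpha\colon\id_x\to f$ and $\gamma\colon\alpha\ast_0f\to f\ast_0\alpha$ be its
generators with these boundaries. We use repeatedly that free functors are
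Conduché and reflect generators (Theorem~\ref{thm:rigid}).

A generator over $\alpha$ goes from an identity to a single loop. The generators
of $\langle\alpha\rangle$ are therefore one point, one loop and one $2$-cell. A
generator over $\gamma$ has source $\alpha_0\ast_0h$ and target
$h'\ast_0\alpha_1$, for unique $1$-generators $h,h'$ and unique generators
$\alpha_j\colon\id\to f_j$ over $\alpha$. These two cells are parallel precisely
when $h=h'$ and $f_0\ast_0h=h'\ast_0f_1$, that is, when $h=h'=f_0=f_1$. Hence the
generators of $\langle\gamma\rangle$ are one point, one loop, two $2$-cells
$\alpha_0,\alpha_1$ and one $3$-cell. We write
$\varphi_0,\varphi_1\colon\langle\alpha\rangle\to\langle\gamma\rangle$ for the
morphisms selecting $\alpha_0$ and $\alpha_1$.

\begin{lem}
  \label{lem:offset}
  Let $\A_{\ge2}$ be the full subcategory of plexes of dimension at least $2$, and
  regard $\Z$ as a category with one object. There is a functor
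  $w\colon\A_{\ge2}\to\Z$ with $w(\varphi_0)=0$ and $w(\varphi_1)=1$.
\end{lem}
\begin{proof}
  Let $C$ be an $\omega$-precategory whose underlying category is the free monoid
  on $f$, and let $H$ be its hom-precategory. Define $W(C)$ to have the same
  underlying category and, as hom-precategory, the full subprecategory of $H^\Z$
  on the constant families of objects. Whiskering is given by
  \[
    (f^a\ast_0u\ast_0f^b)_j=f^a\ast_0u_{j+a}\ast_0f^b\qquad(j\in\Z),
  \]
  which is clearly an action. The construction $W$ is functorial for prefunctors
  which are the identity on $1$-cells. The diagonal $C\to W(C)$ and the shift
  $(u_j)_j\mapsto(u_{j+1})_j$ of $W(C)$ are prefunctors.

  We build a polygraph $L$ and a prefunctor $\rho\colon\one^*\to W(L^*)$ by
  induction on the dimension. Put $L_{\le1}=\one_{\le1}$, and let $\rho$ be the
  identity there. For each generator $g$ of $\one$ of dimension at least $2$, give
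  $L$ the generators
  \[
    (g,j)\colon\rho(s(g))_j\to\rho(t(g))_j\qquad(j\in\Z),
  \]
  where $1$-cells are regarded as constant families, and put
  $\rho(g)=((g,j))_{j}$. Two facts follow by induction on the dimension, by
  comparing prefunctors on generators. First, the morphism $p\colon L\to\one$
  sends $(g,j)$ to $g$, and $W(p^*)\rho$ is the diagonal. Second,
  $(g,j)\mapsto(g,j+1)$ defines an automorphism $\tau$ of $L$, and $W(\tau^*)\rho$
  is $\rho$ followed by the shift.

  Thus $\Hom(\langle g\rangle,L)=\{g\}\times\Z$ when $\dim g\ge2$. Precomposition
  with a morphism $\varphi$ of $\A_{\ge2}$ commutes with $\tau$, and is therefore
  the translation by an integer $w(\varphi)$. This defines a functor. The
  generator $(\gamma,0)$ has source $(\alpha,0)\ast_0f$ and target
  $f\ast_0(\alpha,1)$, which gives the values of $w$ on $\varphi_0$ and
  $\varphi_1$.
\end{proof}

\begin{theo}
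  \label{thm:sphere}
  The sphere $S^3$ is a homotopy retract of the classifying space of $\A$. In
  particular, $\A$ is not a weak test category.
\end{theo}
\begin{proof}
  The join $\mathcal C\star\mathcal C'$ of two categories is their disjoint union
  with exactly one further morphism from each object of $\mathcal C$ to each object
  of $\mathcal C'$. Its classifying space is the topological join of those of
  $\mathcal C$ and $\mathcal C'$. Let $\mathcal K$ be the category with two objects
  and two parallel non-identity arrows, and let $\ell\colon\mathcal K\to\Z$ send
  these arrows to $0$ and $1$. On classifying spaces, $\ell$ is a homotopy
  equivalence between two circles.

  The full subcategory of $\A$ on $\langle x\rangle$ and $\langle f\rangle$ is
  $\mathcal K$, and no morphism of plexes lowers the dimension. Hence $\ell$ and
  $w$ define a functor $\A\to\Z\star\Z$. Morphisms
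  $\langle g\rangle\to\langle g'\rangle$ are the generators of $\langle g'\rangle$
  over $g$. By the descriptions above, the full subcategory of $\A$ on
  $\langle x\rangle$, $\langle f\rangle$, $\langle\alpha\rangle$ and
  $\langle\gamma\rangle$ is thus $\mathcal K\star\mathcal K$. By
  Lemma~\ref{lem:offset}, the composite
  \[
    \mathcal K\star\mathcal K\longrightarrow\A\longrightarrow\Z\star\Z
  \]
  is $\ell\star\ell$. It induces a homotopy equivalence between spaces of the
  homotopy type of $S^1\star S^1=S^3$.
\end{proof}

\begin{rem}
  A décalage on $\A$ would connect its identity functor to a constant one by
  natural transformations, and so make its nerve contractible. Hence $\A$ has no
  décalage at all, and no variant of the cone construction attempted
  in~\cite[Section~8]{fm} can provide one.
\end{rem}

\end{document}
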